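\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Msp}{\mathcal M^{\rm spin}_{g,\sigma}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\V}{\widehat V}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Super Weil--Petersson volumes of cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

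\begin{abstract}
Norbury expressed the volumes of moduli spaces of super hyperbolic surfaces as polynomials built from the classes $\Theta_{g,n}$, and proved that they satisfy the Stanford--Witten recursion. We extend both results to surfaces with cone points of arbitrary angles less than $2\pi$, which is the full range in which the defining Petersson products converge. For Neveu--Schwarz and Ramond cone points, the volume is an explicit sum over the ways in which cone points can collide. For Neveu--Schwarz cone points and any number of Ramond cusps, the volumes satisfy the Stanford--Witten recursion with one new term for each collision. In the Neveu--Schwarz case in positive genus, Norbury's polynomial at imaginary lengths gives the volume if and only if no two cone angles sum to more than $2\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirzakhani \cite{MirSim,MirWei} proved that the Weil--Petersson volume of the moduli space of hyperbolic surfaces with geodesic boundary is a polynomial in the boundary lengths, identified its coefficients with intersection numbers on $\Mbar_{g,n}$, and found a recursion that determines it. Stanford and Witten \cite{SW} derived an analogous recursion for super hyperbolic surfaces. Norbury \cite{NorEnu} identified the super volumes with polynomials $V^\Theta_{g,n}$ built from classes $\Theta_{g,n}\in H^*(\Mbar_{g,n},\mathbb Q)$, and proved the recursion using \cite{CGG}. Ramond cusps were added in \cite{NorSup}, and the recursion in that generality is due to Alexandrov and Norbury \cite{AlN}. See \cite{NorSpi} for a recent survey.

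A cone point of angle $2\pi\alpha$ behaves like a boundary component of length $2\pi i\alpha$. For ordinary volumes this substitution is correct for small angles \cite{TWZ,DN,AnN}. The corrections needed for angles up to $2\pi$ were found by Eberhardt and Turiaci \cite{ET} and by Anagnostou, Mullane and Norbury \cite{AMN}. In the super case, $V^\Theta_{g,n}$ is evaluated at imaginary lengths in \cite[\S6.2]{NorEnu}, but the values are not identified with volumes. Rosso and Turiaci \cite[(2.24)]{RT} conjectured that the substitution gives the super volume for angles less than $\pi$, and left open the range from $\pi$ to $2\pi$. In this paper we calculate the super volumes for all angles less than $2\pi$.

Let $\Msp$ be the moduli space of smooth genus $g$ curves $(C,p_1,\dots,p_n)$ with a spin structure on $\Sigma=C-\{p_1,\dots,p_n\}$ of type $\sigma_j\in\{\NS,\Ra\}$, Neveu--Schwarz or Ramond, at $p_j$. The number $\rho$ of Ramond points is even. Let $F\to\Msp$ be the bundle of holomorphic $3/2$-differentials $f(z)dz^{3/2}$ on $\Sigma$ with $f=O(|z|^{-1})$ at Neveu--Schwarz points and $f=O(|z|^{-1/2})$ at Ramond points. It is the bundle $E_{g,n}^\vee$ of \cite{NorEnu,NorSup}, it has rank $N=2g-2+n-\rho/2$, and it extends over stable spin curves. With $p$ the forgetful map, of degree $2^{2g-1}$, put
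\begin{gather*}
\Omega_g^\sigma=2^{N+1-g}p_*c_N(F),\\
V^\Omega_{g,\sigma}(L_1,\dots,L_n)=\int_{\Mbar_{g,n}}\Omega_g^\sigma\exp\Big(2\pi^2\kappa_1+\tfrac12\sum_jL_j^2\psi_j\Big).
\end{gather*}
For $\sigma=\NS^n$ these are $\Theta_{g,n}$ and $V^\Theta_{g,n}$. In general they can be calculated from Chiodo's formula \cite{ChiTow}.

Now let $L_j\in[0,\infty)\cup i(0,2\pi)$, and write
\[
\alpha_j=\frac{\operatorname{Im}L_j}{2\pi}\in[0,1),\qquad a_j=1-\alpha_j.
\]
Assume the Gauss--Bonnet condition $2g-2+\sum a_j>0$. Then $\Sigma$ has a unique conformal hyperbolic metric $h_\alpha$ with cone angle $2\pi\alpha_j$ at $p_j$, where angle zero means a cusp \cite{Hei,McO}. The Petersson norms
\begin{equation}\label{pet}
\|q\|_\alpha^2=\int_\Sigma\frac{|q|^2}{h_\alpha},\qquad \|\eta\|_\alpha^2=\int_\Sigma\frac{|\eta|^2}{\sqrt{h_\alpha}},
\end{equation}
on quadratic differentials $q$ with at most simple poles and on $\eta\in F$, define the Weil--Petersson form $\omega_\alpha$ of \cite{ST} and an Euler form $c_N(F,\|\cdot\|_\alpha)$. The first integral diverges as soon as $q$ has a pole at a point with $\alpha_j\geq1$, and so does the second at a Neveu--Schwarz point. Following \cite{NorEnu,NorSup}, we define the super volume by
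\begin{equation}\label{vol}
\V_{g,\sigma}(L)=2^{N+1-g}\int_{\Msp}c_N(F,\|\cdot\|_\alpha)\exp\Big(\omega_\alpha+\tfrac12\sum_{L_j>0}L_j^2\psi_j\Big).
\end{equation}
As in \cite[\S3.4]{NorEnu}, a real length leaves the Euler form unchanged and deforms the symplectic class by $\frac12L_j^2\psi_j$. Here $\psi_j$ is represented by any smooth Chern form on $\Mbar_{g,n}$. The normalisation is that of \cite{NorSup}, so that Theorem 1 of \cite{NorEnu} reads $\V=V^\Theta$ for real lengths.

For $B\subset\{1,\dots,n\}$ put $a_B=\sum_{j\in B}a_j$ and $\alpha_B=1-a_B$. Call $B$ \emph{light} if $|B|\geq2$ and $\alpha_B>0$. The points of a light set are cone points, and they can collide to form one cone point of angle $2\pi\alpha_B$. A \emph{block} is a light set or a singleton. Put $\ell_B=2\pi i\alpha_B$ if $B$ is light, and $\ell_{\{j\}}=L_j$. Let $\rho_B$ and $\nu_B$ be the numbers of Ramond and Neveu--Schwarz points in $B$. We give $B$ the type $\NS$ if $\rho_B$ is even, and $\Ra$ if it is odd.

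To each block we associate a linear functional on even polynomials $f$:
\[
T_Bf=\begin{cases}
(-\alpha_B)^{|B|-1}f(\ell_B),&\rho_B\leq1,\\[1mm]
\displaystyle w_B\int_0^{2\pi\alpha_B}\frac{(4\pi^2\alpha_B^2-x^2)^{m-1}}{2^{m-1}(m-1)!}f(ix)\,x\,dx,&\rho_B=2m\geq2,\\[3mm]
0,&\rho_B\geq3\text{ odd}.
\end{cases}
\]
The constant in the second line is
\begin{equation}\label{wB}
w_B=(2m-3)!!\sum_{k=0}^{\nu_B}(2m-1)_k\,e_k\,(-\alpha_B)^{\nu_B-k},
\end{equation}
where $e_k$ is the $k$th elementary symmetric function of the weights $a_j$ of the Neveu--Schwarz points of $B$. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $(-1)!!=0^0=1$.

\begin{theorem}\label{volume}
The integral \eqref{vol} converges absolutely, and
\[
\V_{g,\sigma}(L)=\sum_\cp\Big(\bigotimes_{B\in\cp}T_B\Big)V^\Omega_{g,\sigma_\cp}.
\]
The sum is over partitions $\cp$ of $\{1,\dots,n\}$ into blocks, $\sigma_\cp$ lists the types of the blocks, and $T_B$ acts on the variable labelled by $B$. In particular, if all Ramond points are cusps, then with $\ell_\cp=(\ell_B)_{B\in\cp}$,
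\begin{equation}\label{NSformula}
\V_{g,\sigma}(L)=\sum_\cp\prod_{B\in\cp}(-\alpha_B)^{|B|-1}\cdot V^\Omega_{g,\sigma_\cp}(\ell_\cp).
\end{equation}
\end{theorem}

The corrections to ordinary volumes come from terms in $[\omega_\alpha]$ supported on curves with a rational tail. The class $\Theta_{g,n}$ vanishes on these curves, so one might expect no correction in the Neveu--Schwarz case. The corrections in \eqref{NSformula} come from the Euler form instead. The norm on $F$ blows up like a power of the distance between colliding points, and the Euler form no longer represents $\Theta_{g,n}$.

To state the recursion, collect the volumes with $n$ Neveu--Schwarz points and any number of Ramond cusps into a formal series in $s$,
\[
\V_{g,n}(L)=\sum_{m\geq0}\frac{s^m}{m!}\V_{g,(\NS^n,\Ra^m)}(L,0,\dots,0),
\]
where an empty moduli space has volume zero. The Stanford--Witten kernels are
\begin{gather*}
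H(x,y)=\frac1{4\pi}\Big(\frac1{\cosh\frac{x-y}4}-\frac1{\cosh\frac{x+y}4}\Big),\\
D(x,y,z)=H(y+z,x),\qquad R(x,y,z)=\tfrac12H(z,x+y)+\tfrac12H(z,x-y).
\end{gather*}
Write $K=\{2,\dots,n\}$ and $L_I=(L_j)_{j\in I}$.

\begin{theorem}\label{main}
For $L_1>0$ and $L_2,\dots,L_n\in[0,\infty)\cup i(0,2\pi)$,
\begin{align}\label{rec}
L_1\V_{g,n}(L_1,L_K)={}&\frac12\int_0^\infty\!\!\int_0^\infty xyD(L_1,x,y)P_{g,n+1}(x,y,L_K)\,dx\,dy\\
&+\sum_{B\subset K}(-\alpha_B)^{|B|-1}\!\int_0^\infty\! xR(L_1,\ell_B,x)\V_{g,n-|B|}(x,L_{K\setminus B})\,dx\nonumber\\
&+\delta_{n,1}\big(\tfrac12s^2\delta_{g,0}+\tfrac18\delta_{g,1}\big)L_1,\nonumber
\end{align}
where $B$ runs over blocks and
\[
P_{g,n+1}(x,y,L_K)=\V_{g-1,n+1}(x,y,L_K)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=K}}\V_{g_1,|I|+1}(x,L_I)\V_{g_2,|J|+1}(y,L_J).
\]
The volumes are polynomial in the real lengths. If $p_1$ is a cone point, then
\begin{equation}\label{firstcone}
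\V_{g,n}(L_1,L_K)=\sum_{B\ni1}(-\alpha_B)^{|B|-1}\,\V_{g,n-|B|+1}(x,L_{K\setminus B})\big|_{x=\ell_B},
\end{equation}
where the polynomial in the real length $x$ is evaluated at $\ell_B$. These relations determine every $\V_{g,n}$.
\end{theorem}

Without cone points all blocks are singletons. Then \eqref{rec} is the theorem of \cite{AlN}, and its $s=0$ case is Theorem 2 of \cite{NorEnu}. We use these cases in the proof. The last theorem gives the exact range in which the substitution conjectured by Rosso and Turiaci computes \eqref{vol}.

\begin{theorem}\label{range}
Let $g\geq1$ and let all points be Neveu--Schwarz. Then
\begin{equation}\label{inverse}
V^\Theta_{g,n}(L)=\sum_\cp\prod_{B\in\cp}(\alpha_B)_{|B|-1}\cdot\V_{g,\sigma_\cp}(\ell_\cp),
\end{equation}
and every term is non-negative. Hence $\V_{g,\sigma}(L)\leq V^\Theta_{g,n}(L)$. Equality holds if and only if no two cone angles sum to more than $2\pi$.
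\end{theorem}

We cross one wall at a time, as in \cite{AMN}, and the integral in $T_B$ has the shape of the wall-crossing integral found there. The weights $(-\alpha_B)^{|B|-1}$ also occur in McMullen's formula \cite{McM} for the complex hyperbolic volume of $\mathcal M_{0,n}$.

\medskip
\emph{Outline:} Section~\ref{sec:bundles} constructs extensions of $F$ that depend on the cone angles. Section~\ref{sec:hyp} proves that their Chern classes calculate \eqref{vol}. The argument uses positivity of curvature, so it needs no estimates for derivatives of the metrics near the boundary of moduli space. Section~\ref{sec:wall} evaluates the resulting intersection numbers and proves Theorem~\ref{volume}. Section~\ref{sec:rec} proves Theorems~\ref{main} and~\ref{range} and gives examples.

\section{The bundles $F_\cb$}\label{sec:bundles}

In this section $\alpha\in[0,1)^n$ is rational and $2g-2+n>0$. The Gauss--Bonnet condition is not assumed.

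\begin{definition}
A \emph{collision family} is a collection $\cb$ of light sets that contains every light subset of each of its members. If $g=0$, we also require that $\{1,\dots,n\}$ is not a union of two sets, each a singleton or a member of $\cb$.
\end{definition}

If the Gauss--Bonnet condition holds, the collection $\cb(\alpha)$ of all light sets is a collision family.

For $B\in\cb$ let $D_B\subset\Mbar_{g,n}$ be the divisor of curves with a rational tail carrying exactly the points of $B$. These tails sweep out a divisor $\cc_B$ in the universal curve. Two divisors $D_A,D_B$ meet only if $A$ and $B$ are nested or disjoint.

\subsection{Twisted curves}
Fix an even integer $r$ with $r\alpha_j/2\in\mathbb Z$ for all $j$. We work on the smooth proper stack of stable twisted curves with isotropy $\mathbb Z_r$ at all nodes and marked points, equipped with a square root $\theta$ of $\omega^{\log}$ of type $\sigma$ \cite{AJ,ChiSta}. Let $\pi$ denote its universal curve.

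The symbols $p_j$, $\cc_B$, $D_B$, $\psi_j$, $\kappa_1$ denote pull-backs from $\Mbar_{g,n}$ or its universal curve. Each of the first three is $r$ times a reduced Cartier divisor. Orders of vanishing are measured in the coordinate of the coarse curve. Thus a section of an odd power of $\theta$ has order in $\frac12+\mathbb Z$ at a Neveu--Schwarz point or node, and in $\mathbb Z$ at a Ramond one.

If $d$ is the degree of the stack over $\Mbar_{g,n}$, put
\[
\langle\gamma\rangle=\frac{2^g}{d}\int\gamma,\qquad \mathsf e(G)=2^{\rk G}c_{\rm top}(G).
\]

\subsection{The extensions}
For a collision family $\cb$ define
\begin{gather*}
\cl_\cb=c_1(\omega^{\log})-\sum_j\alpha_jp_j-\sum_{B\in\cb}\alpha_B\cc_B,\qquad \kappa_\cb=\pi_*\cl_\cb^2,\\
\cs_\cb=\theta^3\Big(-\tfrac12\sum_jp_j-\tfrac12\sum_{B\in\cb}\alpha_B\cc_B\Big),\qquad F_\cb=\pi_*\cs_\cb.
\end{gather*}
Over smooth curves $F_\cb=F$. The bundle $F_\varnothing$ is the usual extension, so $\langle\mathsf e(F_\varnothing)\gamma\rangle=\int\Omega^\sigma_g\gamma$ for $\gamma\in H^*(\Mbar_{g,n})$.

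The class $c_1(\omega^{\log})-\sum\alpha_jp_j$ has degree $-\alpha_B$ on the tail carrying $B$, and $\pi_*(\cc_A\cdot\cc_B)=-\delta_{A,B}D_B$. Hence
\begin{equation}\label{kappa}
\kappa_\cb=\kappa_1-\sum_j\alpha_j^2\psi_j+\sum_{B\in\cb}\alpha_B^2D_B.
\end{equation}
For $\cb=\cb(\alpha)$ this is the class that appears in \cite{ET,AMN}.

\begin{lemma}\label{vanish}
We have $H^1(\cs_\cb)=0$ on every fibre of $\pi$. Hence $F_\cb$ is a vector bundle whose formation commutes with base change.
\end{lemma}

\begin{proof}
The Serre dual of $\cs_\cb$ is
\[
\theta^{-1}\Big(\big(\tfrac12-\tfrac1r\big)\sum p_j+\tfrac12\sum\alpha_B\cc_B\Big).
\]
On the normalisation of any component of a fibre, a section of this bundle is a section of $\theta^{-1}$ with poles of order less than $\frac12$. Its orders lie in $\frac12\mathbb Z$, so it is holomorphic. By stability $\theta^{-1}$ has negative degree on the component, so the section is zero.
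\end{proof}

\section{Hyperbolic cone metrics and the Euler form}\label{sec:hyp}

In this section $\alpha\in[0,1)^n$ is real and satisfies the Gauss--Bonnet condition. We prove the following.

\begin{proposition}\label{chernweil}
The integral \eqref{vol} converges absolutely. If $\alpha$ is rational and $\cb=\cb(\alpha)$, then
\[
\V_{g,\sigma}(L)=\Big\langle\mathsf e(F_\cb)\exp\Big(2\pi^2\kappa_\cb+\tfrac12\sum_{L_j>0}L_j^2\psi_j\Big)\Big\rangle.
\]
For any $\alpha$, the integral is the limit of its values at rational $\alpha'\to\alpha$.
\end{proposition}

Write $dd^c=\frac i{2\pi}\partial\bar\partial$. A subharmonic function on $\Sigma$ that is bounded above is constant. Applying this to $\max(u,M)$ gives the maximum principle in the form we need: if $u$ is smooth and bounded above on $\Sigma$, and $\Delta u>0$ wherever $u>M$, then $u\leq M$.

\subsection{Positivity}
Locally $h_\alpha=e^\phi|dz|^2$ with $\phi_{z\bar z}=\frac12e^\phi$. On the universal smooth punctured curve, put $\Phi_\alpha=dd^c\phi$.

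The next lemma follows Schumacher \cite{Sch}; see \cite{ST,Gue} for cone metrics. We give a proof that treats cusps and cone points together.

\begin{lemma}\label{positive}
The form $\Phi_\alpha$ is smooth and semipositive, and $\omega_\alpha=2\pi^2\pi_*\Phi_\alpha^2$. The metric $\|\cdot\|_\alpha$ on $F$ is smooth and Griffiths semipositive.
\end{lemma}

\begin{proof}
\emph{Smoothness.} Take a family over a small ball with coordinate $t$, and holomorphic fibre coordinates centred at the $p_j$. Trivialise the family smoothly, preserving these coordinates near the $p_j$. Choose a smooth family of conformal metrics $k_t$ on $\Sigma$ with $k_0=h_\alpha$, such that $k_t-k_0$ is supported in the interior of a compact set $\Sigma_0$. The metric $e^{2u}k_t$ is hyperbolic exactly when
\begin{equation}\label{liouville}
\Delta_tu-e^{2u}-\operatorname{curv}(k_t)=0.
\end{equation}

Let $\mathcal Y$ be the Banach space of functions that are $L^2$ on $\Sigma_0$ and $L^\infty$ outside it. Let $\mathcal X$ be the space of bounded $u$ with $\Delta_0u\in\mathcal Y$. Since $\mathcal X\subset H^2_{\rm loc}$, the left side of \eqref{liouville} is a smooth $\mathcal Y$-valued function of $t$ and $u\in\mathcal X$. Its linearisation $\Delta_0-2$ is injective by the maximum principle.

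It is also surjective. A bounded right hand side $f$ is handled by solving Dirichlet problems on an exhaustion, with the uniform bound $\frac12\sup|f|$. For $f\in L^2(\Sigma_0)$, solve a Dirichlet problem on a larger compact domain and cut off the solution. This gives an element of $\mathcal X$ and leaves a bounded error.

By the implicit function theorem, $t\mapsto u$ is smooth with values in $L^\infty$. So $\phi$ is smooth by elliptic regularity, its $t$-derivatives are bounded near each $p_j$, and $\|\cdot\|_\alpha$ is smooth by dominated convergence.

\emph{The form $\Phi_\alpha$.} It is enough to consider one-parameter families. Put
\[
c=\phi_{t\bar t}-\frac{|\phi_{t\bar z}|^2}{\phi_{z\bar z}},\qquad \xi=-\frac{\phi_{t\bar z}}{\phi_{z\bar z}},\qquad A=\xi_{\bar z}.
\]
Then $c$ is a function on $\Sigma$, $A$ is a Beltrami differential, and $\Phi_\alpha\geq0$ is equivalent to $c\geq0$. Differentiating $\phi_{z\bar z}=\frac12e^\phi$ gives the local identity of \cite{Sch},
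\begin{equation}\label{schu}
c-\tfrac12\Delta c=|A|^2.
\end{equation}

Near $p_j$ the bounded function $\phi_t$ satisfies $\Delta\phi_t=2\phi_t$. We claim that $|\phi_{t\bar z}|\leq Ce^{\phi/2}$. At a cusp this is the interior gradient estimate on the universal cover. At a cone point $\phi_{tz\bar z}=O(|z|^{2\alpha_j-2})=O(|z|^{\alpha_j-2})$. So $\phi_t$ is the sum of a harmonic function and the logarithmic potential of such a density, which gives $\phi_{t\bar z}=O(|z|^{\alpha_j-1})$. This proves the claim. Thus $c$ is bounded, and \eqref{schu} and the maximum principle give $c\geq0$.

The claim also shows that $\xi\to0$ at $p_j$. By Stokes' theorem, $A$ therefore represents the Kodaira--Spencer class of the pointed curve. Moreover
\[
e^\phi\bar A=-2\partial_{\bar t}\big(\phi_{zz}-\tfrac12\phi_z^2\big)
\]
is holomorphic with at most simple poles, because the coefficient $\frac12(1-\alpha_j^2)$ of the double pole of $\phi_{zz}-\frac12\phi_z^2$ is constant. Hence $A$ is the harmonic representative, and
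\[
\omega_\alpha=\Big(\int_\Sigma|A|^2h_\alpha\Big)\,i\,dt\wedge d\bar t
\]
in the normalisation for which $[\omega_0]=2\pi^2\kappa_1$. Since $c$ is bounded and $\Delta c$ is integrable, logarithmic cut-off functions give $\int_\Sigma\Delta c\,h_\alpha=0$. So $\int_\Sigma|A|^2h_\alpha=\int_\Sigma c\,h_\alpha$, which is the formula $\omega_\alpha=2\pi^2\pi_*\Phi_\alpha^2$.

\emph{The bundle $F$.} We use the following theorem \cite{BP,PT}. Let $M$ be a line bundle on a smooth projective family, with a singular metric whose weights $\varphi$ are plurisubharmonic and such that $e^{-\varphi}$ is locally integrable on every fibre. Then the $L^2$ metric on $\pi_*(\omega_\pi\otimes M)$ is Griffiths semipositive.

Locally on the base, $F=\pi_*(\omega_\pi\otimes M)$ on the coarse curves. Here $M$ is generated near $p_j$ by $z^{-m_j}dz^{1/2}$, with $m_j=1$ or $\frac12$ according to the type. The weight that gives \eqref{pet} is $\frac12\phi$ away from the marked points and $\frac12\phi+m_j\log|z|^2$ near $p_j$. It is plurisubharmonic off $p_j$. Since $0\leq m_j-\frac12a_j<1$, it is bounded above, hence plurisubharmonic across $p_j$, and it satisfies the integrability condition.
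\end{proof}

\subsection{Growth at the boundary}
Let $\lambda=-\log|s_\partial|^2\geq2$, where $s_\partial$ is the canonical section of the boundary divisor of $\Mbar_{g,n}$ and the norm is smooth. On the universal stable curve choose smooth norms $|s_j|,|s_B|\leq1$ for the canonical sections of $p_j$ and $\cc_B$, and put $\Lambda=\lambda-\sum_j\log|s_j|^2$.

A smooth metric on the dual of $\omega^{\log}$ gives a family $\mu_0$ of conformal metrics, comparable to $|dz/z|^2$ near nodes and marked points. Our model for $h_\alpha$ is
\[
\mu_\alpha=\mu_0\prod_j|s_j|^{2\alpha_j}\prod_{B\text{ light}}|s_B|^{2\alpha_B}.
\]
Since $\max(\alpha_B,0)$ is Lipschitz in $\alpha$, there is a constant $C_0$ independent of the angles with
\begin{equation}\label{lip}
|\log(\mu_\alpha/\mu_{\alpha'})|\leq C_0|\alpha-\alpha'|\Lambda.
\end{equation}

\begin{lemma}\label{growth}
For every $\epsilon>0$ there is a constant $C$ such that $|\log(h_\alpha/\mu_\alpha)|\leq\epsilon\Lambda+C$ on the universal smooth punctured curve.
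\end{lemma}

\begin{proof}
By compactness we may work locally on $\Mbar_{g,n}$. We first show that for rational $\alpha$, after multiplication by a function bounded above and away from zero, the model satisfies
\begin{equation}\label{model}
0\leq dd^c\log\mu_\alpha\leq C\mu_\alpha
\end{equation}
on the smooth punctured fibres.

Hassett's reduction \cite[Theorem 4.1]{Has} contracts the rational tails with $a_B\leq1$. It produces a family of nodal curves on which $\omega(\sum a_jp_j)$ is relatively ample and the $p_j$ avoid the nodes. The pull-back of $\omega(\sum a_jp_j)$ is $\cl_{\cb(\alpha)}$. Indeed the two differ by a combination of contracted divisors $\cc_B$, both have degree zero on the generic tail in $\cc_B$, and $\cc_A$ has degree $-\delta_{A,B}$ on that tail.

So we may replace $\mu_\alpha$ by the metric induced from a Fubini--Study metric on a power of $\omega(\sum a_jp_j)$. On the contracted family this is $e^\varphi|dz|^2/\prod|z-p_j|^{2a_j}$ near a smooth point, and $e^\varphi|dz/z|^2$ near a node $zw=t$. Here $\varphi$ is the restriction of a smooth function and is subharmonic on fibres. Since $|dz|^2+|dw|^2\leq C|dz/z|^2$ on $zw=t$, this gives \eqref{model}.

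For the upper bound, take a rational $\alpha'$ close to $\alpha$ with $\alpha'_j\leq\alpha_j$. The function $u=\log(h_\alpha/\mu_{\alpha'})$ is bounded above on each fibre. By \eqref{model} it satisfies $dd^cu\geq(\frac1{2\pi}e^u-C)\mu_{\alpha'}$. The maximum principle gives $h_\alpha\leq2\pi C\mu_{\alpha'}$.

For the lower bound, take a rational $\alpha''$ close to $\alpha$, and $0<\delta<1$, with $(1-\delta)\alpha''_j>\alpha_j$ for all $j$. The standard description of the complete metric $h_0$ in cusps and collars \cite{Wol} gives $h_0\geq C^{-1}\Lambda^{-2}\mu_0$. All $\alpha''_j$ are positive, so $\mu_{\alpha''}\leq Mh_0$ with $M=C\lambda^2\geq1$. Note that $M$ is constant on each fibre. Put
\[
k=\frac\delta M\,h_0^\delta\,\mu_{\alpha''}^{1-\delta}.
\]
By \eqref{model}, $2\pi\,dd^c\log k\geq\delta h_0\geq k$ on fibres. Also $k/h_\alpha\to0$ at every $p_j$. The maximum principle applied to $\log(k/h_\alpha)$ gives $h_\alpha\geq k\geq\delta M^{-2}\mu_{\alpha''}$.

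The two bounds and \eqref{lip} prove the lemma.
\end{proof}

\begin{lemma}\label{norm}
Let $\alpha'$ be rational and sufficiently close to $\alpha$, possibly equal to it. Let $\|\cdot\|$ be a smooth metric on $F_{\cb(\alpha')}$. For every $\epsilon>0$ there is a constant $C$ such that all non-zero $\eta\in F$ satisfy
\[
\big|\log\|\eta\|_\alpha^2-\log\|\eta\|^2\big|\leq\big(C_0|\alpha-\alpha'|+\epsilon\big)\lambda+C.
\]
\end{lemma}

\begin{proof}
The choices of $\mu_0,|s_j|,|s_B|$ induce a smooth norm $|\cdot|_\cs$ on $\cs_{\cb(\alpha')}$. The twist by $\frac12\alpha'_B\cc_B$ cancels the factor $|s_B|^{\alpha'_B}$ in $\sqrt{\mu_{\alpha'}}$, so
\[
\frac{|\eta|^2}{\sqrt{h_\alpha}}=|\eta|_\cs^2\,\Big(\frac{\mu_{\alpha'}}{h_\alpha}\Big)^{1/2}\prod_j|s_j|^{1-\alpha'_j}\,\mu_0.
\]
By Lemma~\ref{growth} and \eqref{lip}, the second factor lies between $C^{-1}e^{-\delta\Lambda}$ and $Ce^{\delta\Lambda}$, where $2\delta=C_0|\alpha-\alpha'|+\epsilon$. We may assume that $2\delta<1-\alpha'_j$ for all $j$. Then the integral converges uniformly near the marked points, and each collar has $\mu_0$-area $O(\lambda)$. Hence $\|\eta\|_\alpha^2\leq C\lambda e^{\delta\lambda}\|\eta\|^2$.

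For the lower bound, work near a given stable curve. Choose a small disc in each component, away from nodes and marked points, and extend these discs to nearby fibres. On them $\Lambda\leq\lambda+C$. By Lemma~\ref{vanish}, the integral of $|\eta|^2_\cs\mu_0$ over the discs is a continuous positive definite form on $F_{\cb(\alpha')}$. Hence $\|\eta\|^2_\alpha\geq C^{-1}e^{-\delta\lambda}\|\eta\|^2$.
\end{proof}

\subsection{Integrals of Chern forms}
We need an elementary case of the comparison of Monge--Amp\`ere masses; compare \cite{BEGZ}. Let $X$ be a projective manifold of dimension $d$, let $Z$ be an effective divisor, and put $U=X-Z$ and $\lambda_Z=-\log|s_Z|^2\geq1$. Choose a K\"ahler form $\beta$ on $X$ with $-\beta\leq dd^c\lambda_Z\leq\beta$ on $U$.

\begin{lemma}\label{mass}
Let $S,S'\geq\beta$ be smooth closed $(1,1)$-forms on $U$. Suppose that $S'=S+dd^cv$ with $|v|\leq\epsilon\lambda_Z+C$ and $\epsilon>0$. Then
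\[
\int_US^d\leq(1+4\epsilon)^d\int_US'^d.
\]
\end{lemma}

\begin{proof}
Put $S_0=S+2\epsilon\beta$, $u=v+2\epsilon\lambda_Z$ and $S_1=S_0+dd^cu$. Then $u\to+\infty$ at $Z$, and $0\leq S_1\leq(1+4\epsilon)S'$. Let $\chi$ be a smooth convex function equal to $\max(x,0)$ for $|x|\geq1$. The form
\[
S_0+dd^c\chi(u-M)=(1-\chi')S_0+\chi'S_1+\chi''du\wedge d^cu
\]
is semipositive and equals $S_0$ on $\{u<M-1\}$. It differs from $S_1$ by $dd^c$ of a compactly supported function. By Stokes' theorem, $\int_{\{u<M-1\}}S_0^d\leq\int_US_1^d$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chernweil}]
Chern forms are universal polynomials in Segre forms. Up to sign, Segre forms are the fibre integrals of the powers of $c_1(\co(1))$ on the bundle $\mathbb P(F)$ of hyperplanes \cite{Gul}. By Lemma~\ref{positive}, the integrand of \eqref{vol} is therefore a linear combination of fibre integrals of top degree forms $T_1\wedge\dots\wedge T_d$. Each of these lives on a fibre product $Y$, over $\Msp$, of copies of $\mathbb P(F)$ and of the universal punctured curve. Each $T_k$ is one of the semipositive forms $c_1(\co(1),\|\cdot\|_\alpha)$ and $\Phi_\alpha$, or one of the smooth forms $\psi_j$. By Fubini's theorem it is enough to treat these products.

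Suppose that $\alpha$ is rational. Compactify $Y$ using $\mathbb P(F_\cb)$ and the universal stable curve. Take a projective manifold $X$, possibly disconnected, with a generically finite surjection onto this compactification. The preimage $U$ of $Y$ is the complement of a divisor $Z$. For large $M$ all the forms $S_I=M\beta+\sum_{k\in I}T_k$ satisfy $S_I\geq\beta$, and
\begin{equation}\label{polar}
d!\;T_1\wedge\dots\wedge T_d=\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}S_I^d.
\end{equation}

By Lemmas~\ref{growth} and~\ref{norm}, $T_k=\gamma_k+dd^cv_k$, where $|v_k|\leq\epsilon\lambda_Z+C_\epsilon$ for every $\epsilon>0$. Here $\gamma_k$ is smooth on $X$ and represents $c_1(\co_{\mathbb P(F_\cb)}(1))$, $\cl_\cb$ or $\psi_j$. After increasing $M$, Lemma~\ref{mass} applies in both directions and gives
\[
\int_US_I^d=\int_X\Big(M\beta+\sum_{k\in I}\gamma_k\Big)^d.
\]
So \eqref{polar} is absolutely integrable, and $\int_U\prod T_k=\int_X\prod\gamma_k$. Pushing these classes forward gives the stated formula.

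For general $\alpha$, fix the manifold $X$ belonging to one nearby rational vector. For rational $\alpha'\neq\alpha$ near $\alpha$, the same two lemmas give
\[
S_I(\alpha)-S_I(\alpha')=dd^cv,\qquad |v|\leq C_1|\alpha-\alpha'|\lambda_Z+C,
\]
with $C_1$ independent of $\alpha'$. By semipositivity, one value of $M$ gives $S_I\geq\beta$ for all angles. Lemma~\ref{mass}, applied to the fixed rational vector, shows that $\int_US_I(\alpha)^d$ is finite. Applied as $\alpha'\to\alpha$, it shows that this integral is the limit of $\int_US_I(\alpha')^d$. We conclude by \eqref{polar}.
\end{proof}

\begin{remark}
The argument of \cite{NorEnu,NorSup} for $\alpha=0$ is based on extending the metric on $F$ smoothly over the boundary. However, a section that does not vanish at a Ramond node behaves there like $(dz/z)^{3/2}$. Its squared norm on the collar $zw=t$ grows like $(\log|t|)^2$. Proposition~\ref{chernweil} allows for such growth, and so also justifies the case $\alpha=0$.
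\end{remark}

\section{Wall-crossing}\label{sec:wall}

We return to the setting of Section~\ref{sec:bundles}. Fix $c\geq0$. For a light set $B$ define the power series
\[
W_B(x)=\begin{cases}
(-\alpha_B)^{|B|-1}e^{-c\alpha_B^2x},&\rho_B\leq1,\\[1mm]
\displaystyle w_B\int_0^{c\alpha_B^2}\frac{(c\alpha_B^2-u)^{m-1}}{(m-1)!}e^{-ux}\,du,&\rho_B=2m\geq2,\\[3mm]
0,&\rho_B\geq3\text{ odd}.
\end{cases}
\]

\begin{proposition}\label{wall}
Let $\cb$ be a collision family. Let $f_1,\dots,f_n$ be power series, with $f_j=1$ whenever $j$ lies in a member of $\cb$. Put $W_{\{j\}}(x)=f_j(x)e^{-c\alpha_j^2x}$. Then
\[
\Big\langle\mathsf e(F_\cb)e^{c\kappa_\cb}\prod_jf_j(\psi_j)\Big\rangle
=\sum_\cp\int_{\Mbar_{g,|\cp|}}\Omega_g^{\sigma_\cp}e^{c\kappa_1}\prod_{B\in\cp}W_B(\psi_B),
\]
where $\cp$ runs over partitions into singletons and members of $\cb$.
\end{proposition}

The proof is by induction on $|\cb|$, simultaneously for all $g,n,\sigma,\alpha,c$ and $f_j$. The case $\cb=\varnothing$ follows from \eqref{kappa}.

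Otherwise choose a maximal $B\in\cb$, and put $y=\alpha_B$ and $\cb^-=\cb-\{B\}$. A curve in $D_B$ has two parts:
\begin{itemize}
\item the tail, of genus $0$, marked by $B$ and the node $\bullet$, with the family $\cb_0=\{A\in\cb:A\subsetneq B\}$;
\item the rest, of genus $g$, marked by the other points and the node $\star$, with the family $\cb_1=\{A\in\cb:A\cap B=\varnothing\}$.
\end{itemize}
Both new points have the type of $B$, and we set $\alpha_\bullet=\alpha_\star=0$. Then $\cb^-$, $\cb_0$ and $\cb_1$ are collision families smaller than $\cb$.

\subsection{The tail}
Consider the moduli space of tails. If a component of a tail lies at the root of a subtree carrying $A$, and its other special points lead to $A_1,\dots,A_k$, then $\cl_{\cb_0}+yp_\bullet$ has degree $k-1-\sum\alpha_{A_i}+\alpha_A=0$ on it. In genus zero a class of degree zero on all components is a pull-back. Restricting to $p_\bullet$ identifies it:
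\begin{equation}\label{flat}
\cl_{\cb_0}+yp_\bullet=-y\,\pi^*\psi_\bullet,\qquad\text{hence}\qquad\kappa_{\cb_0}=y^2\psi_\bullet.
\end{equation}

Let $Q=\pi_*\big(\cs_{\cb_0}(\frac12p_\bullet)\big)$, so that no vanishing is imposed at the node. If $\rho_B$ is even then $Q=F_{\cb_0}$. If $\rho_B$ is odd then, by Lemma~\ref{vanish}, $Q/F_{\cb_0}$ is the line bundle $\theta^3|_{p_\bullet}$, whose square is trivial. In both cases
\[
\rk Q=|B|-1-\lfloor\rho_B/2\rfloor.
\]

The next lemma is a relation of Mumford type. It reflects the unitarity of certain hypergeometric local systems \cite{DM}.

\begin{lemma}\label{mumford}
If $\rho_B\leq1$ then $\ch Q=(|B|-1)e^{-y\psi_\bullet/2}$.
\end{lemma}

\begin{proof}
Write $\cs_{\cb_0}(\frac12p_\bullet)=\cn\otimes\omega^{\log}$. By \eqref{flat},
\begin{equation}\label{cN}
2c_1(\cn)=-y\,\pi^*\psi_\bullet-yp_\bullet-\sum_{j\in B}a_jp_j.
\end{equation}
So $\cn$ has non-positive degree on each component of a fibre and negative total degree. Hence $H^0(\cn)=0$ on every fibre.

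Consider the section of $\omega^{\log}$ with residue $1$ at each $p_j$ and $-|B|$ at $p_\bullet$. Its residue at each node is a non-zero integer. Its zero scheme $Z$ therefore avoids the nodes and marked points, and is finite and flat of degree $|B|-1$ over the base. The sequence
\[
0\to\cn\to\cn\otimes\omega^{\log}\to(\cn\otimes\omega^{\log})|_Z\to0
\]
gives $\chi(\cn)=\rk Q-(|B|-1)=0$. Thus $R\pi_*\cn=0$ and $Q\cong\pi_*\big((\cn\otimes\omega^{\log})|_Z\big)$.

By \eqref{cN}, $c_1(\cn)|_Z=-\frac y2\pi^*\psi_\bullet$. Grothendieck--Riemann--Roch now gives
\[
\ch Q=e^{-y\psi_\bullet/2}\ch\pi_*(\omega^{\log}|_Z)=e^{-y\psi_\bullet/2}\big(\ch R\pi_*\omega^{\log}-\ch R\pi_*\co\big).
\]
In genus zero the last two terms come from trivial bundles of ranks $|B|$ and $1$.
\end{proof}

We use the multivariate Lagrange formula \cite{Goo} in the following form. Define series $u_j$ in variables $t_j$ by $u_j=t_je^{a_jw}$, where $w=\sum u_j$, and put $J=1-\sum a_ju_j$. Then, with $t^A=\prod_{j\in A}t_j$,
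\begin{equation}\label{good}
[t^A]\,\frac{f(u)}J=[u^A]\,f(u)e^{a_Aw}.
\end{equation}
Taking $f=e^{xw}$ and $f=Je^{xw}$ gives
\begin{equation}\label{abel}
[t^A]\frac{e^{xw}}J=(x+a_A)^{|A|},\qquad[t^A]e^{xw}=x(x+a_A)^{|A|-1}.
\end{equation}

\begin{lemma}\label{weight}
If $\rho_B=2m\geq2$ then $\langle\mathsf e(Q)\psi_\bullet^{m-1}\rangle=w_B$.
\end{lemma}

\begin{proof}
We use two facts from \cite{NorSup} and \cite[\S2]{AlN}:
\begin{equation}\label{forget}
\Omega_g^{(\sigma,\NS)}=\psi_{n+1}\pi^*\Omega_g^\sigma,\qquad
\int_{\Mbar_{0,2m+2}}\Omega_0^{(\NS^2,\Ra^{2m})}\psi_1^{m-1}=(2m-1)!!,
\end{equation}
where $\pi$ here forgets the last point. With the dilaton equation they give
\[
\int_{\Mbar_{0,2m+k+1}}\Omega_0^{(\NS^{k+1},\Ra^{2m})}\psi_1^{m-1}=(2m-3)!!\,(2m-1)_k.
\]

Apply the inductive hypothesis to $Q=F_{\cb_0}$, with $c=0$ and $f_\bullet=x^{m-1}$. When $c=0$, only blocks with at most one Ramond point contribute. Therefore
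\[
\langle\mathsf e(Q)\psi_\bullet^{m-1}\rangle=(2m-3)!!\sum(2m-1)_k\prod_A(a_A-1)^{|A|-1}.
\]
The sum is over partitions of $B$ into sets $A$ with at most one Ramond point each, and $k$ is the number of sets with none.

Introduce a variable $t_j$ for each point of the set $B'$ of Neveu--Schwarz points of $B$. By \eqref{abel}, the set containing a Ramond point $j$ has generating function $e^{(a_j-1)w}/J$, and a set with no Ramond point has generating function $1-e^{-w}$. Also
\[
\sum_k\frac{(2m-1)_k}{k!}(1-e^{-w})^k=e^{(2m-1)w}.
\]
So, by \eqref{good}, the sum over partitions equals
\[
[t^{B'}]\,e^{(a_{B\setminus B'}-1)w}J^{-2m}=[u^{B'}]\,e^{-yw}J^{1-2m}.
\]
Expanding the right side gives \eqref{wB}.
\end{proof}

\subsection{Crossing one wall}
Let $\iota_*$ be $r$ times the push-forward from the reduced divisor $\frac1rD_B$, so that $\iota_*1=D_B$. Then $\iota^*\iota_*$ is multiplication by $\delta=-\psi_\bullet-\psi_\star$. A spin structure on a curve in $D_B$ is determined by its restrictions to the two parts, and $\langle\cdot\rangle$ is $2^g$ times an average over spin structures. Hence
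\begin{equation}\label{split}
\langle\iota_*(\gamma_0\otimes\gamma_1)\rangle=\langle\gamma_0\rangle\langle\gamma_1\rangle.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{wall}]
Over $\frac1rD_B$, restriction of sections to the tail gives
\begin{equation}\label{restrict}
0\to F_{\cb_1}\to\iota^*F_{\cb^-}\to Q\to0.
\end{equation}
The kernel consists of the sections on the rest that vanish at the node. Surjectivity follows from Lemma~\ref{vanish} for $\cb_1$.

The sheaf $\cs_{\cb^-}/\cs_\cb$ has a filtration whose graded pieces are the restrictions of $\cs_{\cb^-}(-\frac kr\cc_B)$ to $\frac1r\cc_B$, for $0\leq k<ry/2$. On this divisor,
\[
\co(-\tfrac kr\cc_B)=\co(\tfrac krp_\bullet)\otimes\pi^*\co(-\tfrac krD_B).
\]
Allowing a pole of order $k/r<\frac12$ at $p_\bullet$ changes no cohomology. So the $k$th piece has direct image $Q\otimes\co(-\frac krD_B)$ and no higher direct image. Summing the geometric series gives
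\begin{equation}\label{chdiff}
\ch F_\cb-\ch F_{\cb^-}=\iota_*\Big(\ch Q\cdot\frac{e^{-y\delta/2}-1}\delta\Big).
\end{equation}
By \eqref{kappa} and \eqref{flat} we also have
\begin{equation}\label{kdiff}
\kappa_\cb-\kappa_{\cb^-}=\iota_*(y^2),\qquad\iota^*\kappa_{\cb^-}=\kappa_{\cb_1}+y^2\psi_\bullet.
\end{equation}

Consider relations of the form $\gamma'-\gamma=\iota_*\frac{\Gamma(\delta)-\Gamma(0)}\delta$, where $\Gamma$ is a power series with cohomology coefficients, $\Gamma(0)=\iota^*\gamma$, and the division is formal. By the projection formula, such relations are preserved under sums and products. Equations \eqref{restrict}--\eqref{kdiff} give relations of this form for $\ch F_\cb$ and $\kappa_\cb$, hence for any polynomial in their components.

Write $Q[x]$ for $Q$ with $x$ added to each Chern root, and put
\[
G(x)=\mathsf e\big(Q[\tfrac y2(x+\psi_\bullet)]\big)\,e^{-cy^2x}.
\]
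We obtain
\begin{equation}\label{onewall}
\mathsf e(F_\cb)e^{c\kappa_\cb}-\mathsf e(F_{\cb^-})e^{c\kappa_{\cb^-}}
=-\iota_*\Big(\mathsf e(F_{\cb_1})e^{c\kappa_{\cb_1}}\,\frac{G(\psi_\star)-G(-\psi_\bullet)}{\psi_\star+\psi_\bullet}\Big).
\end{equation}

We claim that integration over the moduli space of tails, of dimension $|B|-2$, gives
\begin{equation}\label{claim}
-\Big\langle\frac{G(x)-G(-\psi_\bullet)}{x+\psi_\bullet}\Big\rangle=W_B(x).
\end{equation}
Expand $1/(x+\psi_\bullet)$ in negative powers of $x$. The left side is then $-[\langle G(x)/(x+\psi_\bullet)\rangle]_+$, where $[\cdot]_+$ keeps the non-negative powers of $x$.

If $\rho_B\leq1$, Lemma~\ref{mumford} gives $G(x)=(yx)^{|B|-1}e^{-cy^2x}$. Since $\langle\psi_\bullet^{|B|-2}\rangle=1$, we get $(-y)^{|B|-1}e^{-cy^2x}$, as claimed.

If $\rho_B\geq2$, the difference $\mathsf e(Q[\frac y2(x+\psi_\bullet)])-\mathsf e(Q)$ is divisible by $x+\psi_\bullet$. The quotient has coefficients of degree at most $\rk Q-1<|B|-2$, so it integrates to zero. We may therefore replace $G(x)$ by $\mathsf e(Q)e^{-cy^2x}$. For odd $\rho_B$ we have $\mathsf e(Q)=0$, because $Q$ has a torsion line bundle as a quotient. For $\rho_B=2m$, Lemma~\ref{weight} gives $(-1)^mw_B[x^{-m}e^{-cy^2x}]_+$. This equals $W_B(x)$ by Taylor's formula with integral remainder, which proves \eqref{claim}.

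Now multiply \eqref{onewall} by $\prod f_j(\psi_j)$ and integrate, using \eqref{split} and \eqref{claim}. The inductive hypothesis for $\cb^-$ gives the partitions that do not have $B$ as a block. The inductive hypothesis for $\cb_1$, with $f_\star=W_B$, gives those that do.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{volume}]
For rational $\alpha$, combine Propositions~\ref{chernweil} and~\ref{wall}, with $c=2\pi^2$ and $f_j(x)=e^{L_j^2x/2}$ at the points of real length. The series $W_B(\psi)$ is the result of applying $T_B$ to $e^{L^2\psi/2}$ as a function of $L$; in the integral, substitute $u=x^2/2$. This gives the formula.

The right side of the formula is continuous in the cone angles, because $T_B\to0$ as $\alpha_B\to0$ for light $B$. The last statement of Proposition~\ref{chernweil} therefore gives the formula for all real angles.
\end{proof}

\section{Recursion for super volumes}\label{sec:rec}

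\subsection{The recursion}
Let $V^\Omega_{g,n}$ be the series in $s$ formed from the polynomials $V^\Omega_{g,\sigma}$ in the same way as $\V_{g,n}$. By \cite[Theorem 2]{AlN}, for real lengths these series satisfy \eqref{rec} with $B$ running over singletons. We use the kernels as normalised in \cite{NorEnu,NorSup}.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Formula \eqref{NSformula} holds for the series $\V_{g,n}$ and $V^\Omega_{g,n}$ without any Gauss--Bonnet hypothesis. Indeed, that condition can fail only in genus zero with no Ramond points, and then both sides vanish since $\Theta_{0,n}=0$. Sorting the partitions by the block containing $1$ gives \eqref{firstcone}.

For real $L_1$ and $x$, the kernel $R(L_1,\ell,x)$ is holomorphic in the strip $|\operatorname{Im}\ell|<2\pi$. It decays exponentially in $x$, locally uniformly in $\ell$. So the recursion for $V^\Omega$ remains valid when all arguments other than $L_1$ lie in this strip.

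Apply it to $(L_1,\ell_\cp)$, where $\cp$ is a partition of $K$ into blocks. Multiply by $\prod_{B\in\cp}(-\alpha_B)^{|B|-1}$ and sum over $\cp$. Points of real length belong to no light set, so \eqref{NSformula} converts the left side and the genus $g-1$ term into the corresponding terms of \eqref{rec}.

In the quadratic term, a partition $\cp$ with its blocks divided into two groups is the same as a decomposition $K=I\sqcup J$ with a partition of each part. In the $R$ term, a partition with one chosen block $B$ is the same as $B$ together with a partition of $K\setminus B$. Applying \eqref{NSformula} again gives \eqref{rec}.

Finally, \eqref{rec} determines the coefficient of $s^m$ in $\V_{g,n}$ for real $L_1$, by induction on $2g-2+n+m$. The remaining volumes are given by \eqref{firstcone}.
\end{proof}

\subsection{Comparison with $V^\Theta_{g,n}$}

\begin{proof}[\bf Proof of Theorem~\ref{range}]
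Let $u=1+\sum t_ju^{\alpha_j}$. Lagrange inversion gives $[t^A]u^x=x\,(x+\alpha_A)_{|A|-1}$ for $A\neq\varnothing$, hence $[t^A]\log u=(\alpha_A)_{|A|-1}$. Expanding $u^x=\exp(x\log u)$ gives
\[
\sum_{\mathcal Q}x^{|\mathcal Q|-1}\prod_{A\in\mathcal Q}(\alpha_A)_{|A|-1}=(x+\alpha_B)_{|B|-1},
\]
summed over all partitions $\mathcal Q$ of a block $B$. For $|B|\geq2$ this vanishes at $x=-\alpha_B$. So when \eqref{NSformula} is substituted into the right side of \eqref{inverse}, all terms cancel except $V^\Theta_{g,n}(L)$. This proves \eqref{inverse}.

For non-negativity we may take $\alpha$ rational, with $\cb=\cb(\alpha)$. As in the proof of Proposition~\ref{chernweil}, each of $\cl_\cb$ and $c_1(\co_{\mathbb P(F_\cb)}(1))$ pulls back to a class $[\gamma]$ on a projective manifold, with $\gamma+dd^cv\geq0$ on $U$ and $|v|\leq\epsilon\lambda_Z+C_\epsilon$ for every $\epsilon>0$. The function $v-\epsilon\lambda_Z$ is bounded above. It therefore extends to a $(\gamma+\epsilon\beta)$-plurisubharmonic function, with Lelong numbers $O(\epsilon)$. By Demailly's regularisation theorem \cite{Dem}, $[\gamma]$ is nef.

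Thus $F_\cb$ and $\kappa_\cb=\pi_*\cl_\cb^2$ are nef, as are the $\psi_j$. The top Chern class of a nef bundle meets any product of nef divisors non-negatively \cite[Theorem 8.2.1]{Laz}. So $\V\geq0$.

If no two angles sum to more than $2\pi$, there are no light sets and equality holds. Otherwise choose a partition $\cp$ with the fewest blocks. It has a light block, and no two of its blocks can be merged. Hence $\V_{g,\sigma_\cp}(\ell_\cp)=V^\Theta_{g,|\cp|}(\ell_\cp)$, and it remains to show that $V^\Theta_{g,n}(L)>0$ for all $n$ and all allowed $L$.

For $g=1$ the polynomial is $(n-1)!/8$. For $g\geq2$, let $\kappa$ be the pull-back of the ample class $\kappa_1$ from $\Mbar_g$. It differs from $\kappa_1-\sum\psi_j$ by a sum of rational tail divisors, and $\Theta_{g,n}$ vanishes on those. So, after multiplication by $\Theta_{g,n}$,
\[
\kappa_1+\sum\frac{L_j^2}{4\pi^2}\psi_j=\epsilon\kappa_1+(1-\epsilon)\kappa+\sum\Big(1-\epsilon+\frac{L_j^2}{4\pi^2}\Big)\psi_j.
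\]
For small $\epsilon>0$ every summand on the right is nef. The bundle $F_\varnothing$ is nef by the case $\alpha=0$ above. Hence $V^\Theta_{g,n}(L)\geq\epsilon^{g-1}V^\Theta_{g,n}(0)$. Finally $V^\Theta_{g,n}(0)>0$ by the Stanford--Witten recursion, since $\int_0^\infty x^{2k+1}H(x,t)\,dx$ is an odd polynomial in $t$ with positive coefficients \cite[\S5.2]{NorEnu}.
\end{proof}

\subsection{Calculations}
The polynomials satisfy $V^\Theta_{g,n+1}(L,2\pi i)=(2g-2+n)V^\Theta_{g,n}(L)$ \cite{NorEnu}. For the volumes, the factor is instead the hyperbolic area divided by $2\pi$.

\begin{cor}
If $2g-2+\sum_{j\leq n}a_j>0$, then
\[
\lim_{\alpha_{n+1}\to1}\V_{g,(\sigma,\NS)}(L,2\pi i\alpha_{n+1})=\Big(2g-2+n-\sum_{j=1}^n\alpha_j\Big)\V_{g,\sigma}(L).
\]
\end{cor}

\begin{proof}
Fix a partition $\cp$ of the first $n$ points. In the limit, adding the new point to a block $B$ multiplies $T_B$ by $-\alpha_B$. Adding it as a singleton multiplies the term by $2g-2+|\cp|$, by \eqref{forget} and $\kappa_1-\psi_{n+1}=\pi^*\kappa_1$. The total factor is $2g-2+\sum_Ba_B$.
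\end{proof}

In the next examples all points are Neveu--Schwarz and $s=0$. With $y=\max(\alpha_1+\alpha_2-1,0)$, the polynomials in \cite[\S6.2]{NorEnu} give
\[
\V_{1,2}=\frac{1-y}8,\qquad\V_{2,2}=\frac{3\pi^2}{64}\big(12-3\alpha_1^2-3\alpha_2^2-3y+y^3\big).
\]
In genus one with $\sum a_j\leq1$, equations \eqref{NSformula} and \eqref{abel} give
\[
\V_{1,n}=\tfrac18[t_1\cdots t_n]\sum_{k\geq1}\frac{(1-e^{-w})^k}k=\tfrac18[t_1\cdots t_n]\,w=\tfrac18(a_1+\dots+a_n)^{n-1},
\]
whereas $V^\Theta_{1,n}=(n-1)!/8$ for all angles.

The partition function of the $V^\Theta_{g,n}$, in the variables defined by $L^{2j}=2^jj!\,t_j$, is a translate of the Br\'ezin--Gross--Witten tau function \cite{NorEnu}. Insert $k$ cone points of angle $2\pi(1-a)$ with weight $\xi^k/k!$, and sum over $k$. By \eqref{NSformula} and the exponential formula, the effect is the further translation
\[
t_j\mapsto t_j+\sum_{1\leq k<1/a}\frac{\xi^k}{k!}(ka-1)^{k-1}\,\frac{\big(-2\pi^2(1-ka)^2\big)^j}{j!}.
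\]
So the gas of defects of \cite{RT} gives a KdV tau function for every angle less than $2\pi$. For angles at most $\pi$ only the term $k=1$ is present.

The following example tests the Ramond terms. Take $g=0$ and six Ramond points, of which two are cusps and four have angles tending to $2\pi$. Then $\kappa_\cb\to0$, so the volume must tend to zero. In units of $4\pi^4$, the partition into singletons contributes $\frac{11}2$. The partitions with one pair contribute $-9$, those with two pairs contribute $3$, and the one with a block of four contributes $\frac12$. The sum is zero.

\section{Conclusion}

We have calculated the super volume \eqref{vol} for all spin types and all angles at which the Petersson products \eqref{pet} converge. For Neveu--Schwarz cone points and Ramond cusps, we have extended the Stanford--Witten recursion to the same range. As in \cite{NorEnu}, the volume is defined through the Euler form, and real lengths enter through $\psi$ classes. We have not compared it with a Berezin integral over super moduli space.

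Ordinary volumes have also been studied for angles greater than $2\pi$ \cite{Sau,Arb}. We prove nothing about super volumes in that range. There the products \eqref{pet} need to be regularised, the proof of Lemma~\ref{positive} fails, and subsurfaces other than rational tails can collapse.

\end{document}
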